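\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varepsilon}

\begin{document}
\title{Discretizing $L_p$ norms and the discrete sine transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many equally weighted samples are needed to estimate the norm on an
$N$-dimensional subspace of $L_p[0,1]$ which obeys the Nikol'skii inequality
$\|x\|_{L_\infty}\leq\beta N^{1/p}\|x\|_{L_p}$. For $p=2$, a multiple of $N$
samples is enough. Freeman and Ghoreishi used Khintchine's inequality to prove
that for $1\leq p<2$ a multiple of $N^{2-p/2}$ may be necessary. We prove their
theorem using only an eigenspace of the discrete sine transform, H\"older's
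inequality, and a dimension count. The proof allows $\beta=1$ for all large $N$.
We also give a shorter proof, with better constants, of their theorem connecting
stable phase retrieval with discretization of the $L_1$ norm.
\end{abstract}

\maketitle

\section{Introduction}

A computation can use only finitely many values of a function, so in practice an
integral norm has to be replaced by a finite sum. Let $X^N$ be an
$N$-dimensional subspace of $L_p[0,1]$ and let $0<A\leq B$. We say that the
points $(t_j)_{j=1}^M\subseteq[0,1]$, which need not be distinct, discretize the
$L_p$ norm on $X^N$ if
\begin{equation}\label{E:disc}
A\|x\|_{L_p}^p\leq\frac1M\sum_{j=1}^M|x(t_j)|^p\leq B\|x\|_{L_p}^p
\qquad\text{for all }x\in X^N.
\end{equation}
The study of the smallest possible $M$ began with the work of Marcinkiewicz and
Zygmund on trigonometric polynomials, and \cite{DKT26} surveys the modern theory.
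A standard hypothesis is the $(p,\infty)$-Nikol'skii inequality
\begin{equation}\label{E:Nik}
\|x\|_{L_\infty}\leq\beta N^{1/p}\|x\|_{L_p}\qquad\text{for all }x\in X^N.
\end{equation}
For $p=2$, Limonova and Temlyakov \cite{LT} deduced from \cite{MSS15} that
\eqref{E:Nik} allows $M$ to be of order $N$. Dai and Kosov \cite{DK26} recently
showed that the $(2,\infty)$ inequality gives the same conclusion for every
$0<p\leq2$.

Freeman and Ghoreishi \cite{FG23} discovered that the $(p,\infty)$ inequality is
not enough when $1\leq p<2$. For every $N$ they found a subspace satisfying
\eqref{E:Nik}, with $\beta$ independent of $N$, on which \eqref{E:disc} forces
$M\geq B^{-1}N^{2-p/2}$. Their subspace is spanned by Rademacher functions
compressed into a short interval, and they obtain \eqref{E:Nik} from Khintchine's
inequality. We know of no simpler proof in the literature; the survey
\cite[Section 2]{LMT24} quotes the result from \cite{FG23}. Munteanu and Omlor
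\cite{MO24} later obtained the same exponent, up to a logarithm, for the related
problem of random sampling by $\ell_p$ sensitivities.

In Section \ref{S:Lp} we prove the theorem of Freeman and Ghoreishi without
Khintchine's inequality or any other moment estimate. We use step functions on
$2N-1$ short intervals whose values form an eigenvector of the sine transform.
The eigenvector equation gives \eqref{E:Nik}, since the transform has small
entries. The lower bound on $M$ holds because $N$ is more than half of $2N-1$.
The estimate for eigenvectors is a form of the argument behind the discrete
uncertainty principles of Donoho and Stark \cite{DS89} and Donoho and Huo
\cite{DH01}. The idea of forcing $N$ samples into a short interval comes from
\cite{FG23}.

Section \ref{S:Lp} is complete in itself. The other two sections concern further
statements in \cite{FG23}, which we cite by their numbers in the arXiv version
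of September 2021. The examples there are close to $\ell_2^N$ or, for $p=1$, to
$\ell_1^N$. In Section \ref{S:geom} we recover both features, again without
Khintchine's inequality; the $\ell_1^N$ example is theirs, and only its
verification is shortened. In Section \ref{S:phase} we give a short proof that
sampling a continuous frame while keeping stable phase retrieval discretizes both
the $L_1$ and $L_2$ norms.

Scalars are real, although Section \ref{S:Lp} holds verbatim over $\mathbb C$.
Functions are defined at every point. We say that $(t_j)_{j=1}^M$
\emph{determines} $X^N$ if no nonzero $x\in X^N$ vanishes at all of these points.
The left side of \eqref{E:disc} implies this, and it is all that we will use of
that side.

\section{Constructing subspaces of $L_p$ from the sine transform}\label{S:Lp}

Let $N\in\N$. The discrete sine transform on $\R^{2N-1}$ is the symmetric matrix
$$
S=\Big(\frac1{\sqrt N}\sin\frac{\pi jk}{2N}\Big)_{j,k=1}^{2N-1}.
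$$
It is well known that $S^2=I$. Indeed, symmetry under $l\mapsto4N-l$ and the
product formula for sines give
$$
(S^2)_{jk}=\frac1{4N}\sum_{l=0}^{4N-1}
\Big(\cos\frac{2\pi(j-k)l}{4N}-\cos\frac{2\pi(j+k)l}{4N}\Big)=\delta_{jk}.
$$
Hence $\R^{2N-1}$ is the direct sum of the eigenspaces of $S$ for $1$ and $-1$,
and one of the two contains an $N$-dimensional subspace $V$.

Fix a real number $L\geq2N-1$ and let $I_k=[\frac{k-1}L,\frac kL)$. We define
$$
x_a=\sum_{k=1}^{2N-1}a_k\one_{I_k}\qquad\text{and}\qquad X^N=\{x_a:a\in V\}.
$$

\begin{thm}\label{T:main}
For all $1\leq p<2$, the $N$-dimensional subspace $X^N\subseteq L_p[0,1]$ has the
following properties.
\begin{enumerate}
\item $\|x\|_{L_\infty}^p\leq LN^{p/2-1}\|x\|_{L_p}^p$ for all $x\in X^N$.
\item If $(t_j)_{j=1}^M$ determines $X^N$, then some nonzero $x\in X^N$ satisfies
$$\sum_{j=1}^M|x(t_j)|^p\geq L\|x\|_{L_p}^p.$$
\end{enumerate}
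In particular, \eqref{E:disc} forces $M\geq L/B$. For every $N$, the choice
$L=2N^{2-p/2}$ gives \eqref{E:Nik} with $\beta=2^{1/p}$. Once $N^{1-p/2}\geq2$,
the choice $L=N^{2-p/2}$ gives \eqref{E:Nik} with $\beta=1$. In both cases the
number of sampling points is at least $B^{-1}N^{2-p/2}$, and so cannot be of
order $N$.
\end{thm}

\begin{proof}
Let $a\in V$, so that $Sa=\pm a$ and $\|a\|_p^p=L\|x_a\|_{L_p}^p$. Let
$1/p+1/q=1$. Each row $s$ of $S$ has $\|s\|_2=1$ and $\|s\|_\infty\leq N^{-1/2}$.
As $q>2$, we get $\|s\|_q\leq\|s\|_2^{2/q}\|s\|_\infty^{1-2/q}\leq N^{1/2-1/p}$.
By H\"older's inequality,
$$
\|x_a\|_{L_\infty}=\|Sa\|_\infty\leq N^{1/2-1/p}\|a\|_p
=N^{1/2-1/p}L^{1/p}\|x_a\|_{L_p},
$$
which proves (1).

Now suppose that $(t_j)_{j=1}^M$ determines $X^N$. Since $\dim X^N=N$, these
points meet at least $N$ of the $2N-1$ intervals, and so they miss at most $N-1$.
Using $\dim X^N=N$ again, we find a nonzero $x_a\in X^N$ which vanishes on every
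missed interval. Each nonzero coordinate of $a$ is then sampled at least once, so
$$
\sum_{j=1}^M|x_a(t_j)|^p\geq\|a\|_p^p=L\|x_a\|_{L_p}^p.
$$
This proves (2), and applying \eqref{E:disc} to $x_a$ gives $L\leq BM$.
\end{proof}

The bound in (2) is exact. If $L$ is an integer, then the $L$ points $(k-1)/L$
with $1\leq k\leq L$ satisfy \eqref{E:disc} with $A=B=1$, and the theorem shows
that fewer points cannot do so.

\section{Constructing subspaces with prescribed geometry}\label{S:geom}

The subspaces in \cite[Proposition 3.2]{FG23} are also uniformly isomorphic to
$\ell_2^N$. If this is wanted, one can keep the compression used there and
replace the Rademacher functions by the coordinates on the sphere. Rotation
invariance then takes the place of Khintchine's inequality, and the isomorphism
becomes an isometry.

Let $g=(g_1,\dots,g_N)$ consist of independent standard Gaussian variables on
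$[0,1]$, modified on a null set so that $g$ never vanishes. Then
$\theta=g/\|g\|_2$ is independent of $\|g\|_2$, and its distribution is the
uniform probability measure $\sigma$ on the unit sphere. Fix $1\leq p<2$, and let
$\delta=N^{p/2-1}$ and $\gamma_p=\|g_1\|_{L_p}\geq\sqrt{2/\pi}$. For $a\in\R^N$,
let $y_a(t)=\langle a,\theta(t/\delta)\rangle$ if $t\leq\delta$, and $y_a(t)=0$
otherwise.

\begin{prop}\label{P:l2}
The subspace $Y^N=\{y_a:a\in\R^N\}\subseteq L_p[0,1]$ has the following
properties.
\begin{enumerate}
\item $Y^N$ is isometric to $\ell_2^N$.
\item $\|y\|_{L_\infty}\leq\gamma_p^{-1}N^{1/p}\|y\|_{L_p}$ for all $y\in Y^N$.
\item If $(t_j)_{j=1}^M$ determines $Y^N$, then
$\sum_j|y(t_j)|^p\geq N^{2-p/2}\|y\|_{L_p}^p$ for some nonzero $y\in Y^N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m=\E|\theta_1|^p$. Rotation invariance gives
$\|y_a\|_{L_p}^p=\delta m\|a\|_2^p$, which proves (1). By Jensen's inequality,
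$\gamma_p^p=m\,\E\|g\|_2^p\leq mN^{p/2}$. Thus $\delta m\geq\gamma_p^p/N$, and (2)
follows from $\|y_a\|_{L_\infty}\leq\|a\|_2$. A determining sequence has at least
$N$ points in $[0,\delta]$, so $\int\sum_j|y_a(t_j)|^p\,d\sigma(a)\geq Nm$. Some
unit vector $a$ therefore satisfies
$\sum_j|y_a(t_j)|^p\geq Nm=(N/\delta)\|y_a\|_{L_p}^p$, which proves (3).
\end{proof}

The constant in \cite{FG23} is $A_p^{-1}$, where $A_p$ is the lower Khintchine
constant. The central limit theorem gives $A_p\leq\gamma_p$, so the constant in
(2) is no larger.

For $p=1$, the example in \cite[Theorem 2.1]{FG23} has a weaker lower bound than
Theorem \ref{T:main}, but it is a small perturbation of the step functions on $N$
equal intervals. We recall their construction, which can be checked quickly once
the perturbation is written as a single formula.

Let $n\in\N$ and $0<\vp<1$ with $\vp^{-1}\in\N$. Put $r=n/\vp$, $N=n+r^n$, and
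$J_j=[\frac{j-1}N,\frac jN)$. Cut each of $J_1,\dots,J_n$ into $r$ equal half-open
intervals. Let $G_{n+1},\dots,G_N$ list the sets formed by taking one piece from
each of $J_1,\dots,J_n$, and let $G_j=\emptyset$ for $j\leq n$. Finally, let $Z^N$
be the span of the functions $z_j=N(\one_{J_j}+\one_{G_j})$ for $1\leq j\leq N$.

\begin{prop}[\cite{FG23}]\label{P:l1}
The subspace $Z^N\subseteq L_1[0,1]$ has the following properties.
\begin{enumerate}
\item There is an operator $T$ on $L_1[0,1]$ with $\|T-I\|\leq\vp$ and
$T(N\one_{J_j})=z_j$ for all $j$.
\item $(1-\vp)\|a\|_1\leq\|\sum_ja_jz_j\|_{L_1}\leq(1+\vp)\|a\|_1$ for all
$a\in\R^N$.
\item $\|z\|_{L_\infty}\leq(1-\vp)^{-1}N\|z\|_{L_1}$ for all $z\in Z^N$.
\item If $(t_i)_{i=1}^M$ determines $Z^N$, then
$\sum_i|z(t_i)|\geq\frac{nN}{1+\vp}\|z\|_{L_1}$ for some nonzero $z\in Z^N$.
\end{enumerate}
For fixed $\vp$ and $A\leq1\leq B$, the least $M$ in \eqref{E:disc} is of order
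$N\log N/\log\log N$, and this order is attained with $A=B=1$.
\end{prop}

\begin{proof}
Let $Tf=f+N\sum_j\big(\int_{J_j}f\big)\one_{G_j}$. Each $G_j$ has measure at most
$\vp/N$, which gives (1) and hence (2). As $0\leq z_j\leq N$, (3) follows from
(2). A determining sequence meets each of $J_1,\dots,J_n$, since these intervals
support $z_1,\dots,z_n$. Some $G_j$ therefore contains $n$ of the points, and
$z=z_j$ satisfies (4). Lastly, the $nN/\vp$ points $(i-1)/(rN)$ with
$1\leq i\leq rN$ discretize the norm exactly, and $\log N\sim n\log n$ gives
$n\sim\log N/\log\log N$.
\end{proof}

\section{Discretization and stable phase retrieval}\label{S:phase}

Let $H$ be an $N$-dimensional real Hilbert space and let $(x_t)_{t\in\Omega}$ be
a measurable family in $H$ indexed by a probability space. Its \emph{analysis
operator} is given by $(Tx)(t)=\langle x,x_t\rangle$. The family is a
\emph{continuous Parseval frame} if $\|Tx\|_{L_2}=\|x\|$ for all $x\in H$. It does
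\emph{$\kappa$-stable phase retrieval} if
\begin{equation}\label{E:spr}
\min(\|f-g\|,\|f+g\|)\leq\kappa\big\||Tf|-|Tg|\big\|_{L_2}
\qquad\text{for all }f,g\in H.
\end{equation}
For a finite frame the definitions use counting measure. Thus the frame bounds
and the stability constant of $(M^{-1/2}x_{t_j})_{j=1}^M$ are those of
$(x_{t_j})_{j=1}^M$ over $\{1,\dots,M\}$ with the uniform probability measure.
The following is \cite[Theorem 4.6]{FG23} with better constants.

\begin{thm}\label{T:pr}
Let $(x_t)_{t\in\Omega}$ be a continuous Parseval frame of $H$ which does
$\kappa$-stable phase retrieval, with $\|x_t\|\leq\beta\sqrt N$ for all $t$.
Suppose that $(M^{-1/2}x_{t_j})_{j=1}^M$ has frame bounds $A\leq B$ and does
$C$-stable phase retrieval. Then every $y\in T(H)$ satisfies
\begin{enumerate}
\item $\displaystyle A\|y\|_{L_2}^2\leq\frac1M\sum_{j=1}^M|y(t_j)|^2
\leq B\|y\|_{L_2}^2$,
\item $\displaystyle\frac1{C^2\beta}\|y\|_{L_1}\leq\frac1M\sum_{j=1}^M|y(t_j)|
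\leq B^{1/2}\kappa^2\beta\|y\|_{L_1}$.
\end{enumerate}
\end{thm}

In \cite{FG23}, the constants $C^2\beta$ and $\kappa^2\beta$ are replaced by
$A^{-1/2}B^{3/2}C^3(1+A^{-1}\beta^2)^{3/2}$ and $\kappa^3(1+\beta^2)^{3/2}$. These
are larger, since $A\leq B$ and since taking $g=0$ in \eqref{E:spr} gives
$\kappa\geq1$ and $B^{1/2}C\geq1$.

We first prove a lemma. As in \cite[Lemma 4.7]{FG23}, we test \eqref{E:spr} on
$x+e$ and $x-e$ with $e$ taken from an orthonormal basis. The argument with level
sets used there can be skipped by bounding a minimum by a geometric mean.

\begin{lem}\label{L:pr}
If $(x_t)_{t\in\Omega}$ does $\kappa$-stable phase retrieval and
$\|x_t\|\leq\beta\sqrt N$ for all $t$, then $\|x\|\leq\kappa^2\beta\|Tx\|_{L_1}$
for all $x\in H$.
\end{lem}

\begin{proof}
Let $\|x\|=1$ and let $(e_i)_{i=1}^N$ be an orthonormal basis of $H$. For real
numbers $u,v$ we have $\big||u+v|-|u-v|\big|=2\min(|u|,|v|)\leq2|uv|^{1/2}$. Hence
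\eqref{E:spr} for $f=x+e_i$ and $g=x-e_i$ gives
$1\leq\kappa^2\int|Tx|\,|Te_i|$. Now average over $i$ and use
$\frac1N\sum_i|\langle e_i,x_t\rangle|\leq N^{-1/2}\|x_t\|\leq\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pr}]
Write $y=Tx$, so that $\|y\|_{L_2}=\|x\|$. Then (1) is the definition of the frame
bounds. Lemma \ref{L:pr} for the sampled family gives
$$
\|y\|_{L_1}\leq\|x\|\leq C^2\beta\,\frac1M\sum_{j=1}^M|y(t_j)|.
$$
The Cauchy--Schwarz inequality, (1), and Lemma \ref{L:pr} for the original family
give
\[
\frac1M\sum_{j=1}^M|y(t_j)|\leq B^{1/2}\|x\|
\leq B^{1/2}\kappa^2\beta\|y\|_{L_1}.\qedhere
\]
\end{proof}

\end{document}
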